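\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Cz}{C^{\infty}_{0}(S^{1})}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Small scale creation for generic solutions of the De Gregorio equation}
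\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the long-time behavior of smooth mean-zero solutions of the De Gregorio equation
  \begin{equation*}
    \omega_{t} + u\omega_{x} = u_{x}\omega, \qquad u_{x} = H\omega, \qquad x\in S^{1}.
  \end{equation*}
  Jia, Stewart and \v{S}ver\'{a}k predicted that generic solutions relax to equilibria in Sobolev norms of order below $3/2$ and in no stronger ones, and they proved this near the ground states. We prove the second half of the prediction for data of any size. If the initial vorticity fails to be real-analytic at one point where it does not vanish, then the solution either blows up, or is unbounded in $H^{s}$ for all $s>3/2$ and is not precompact in $H^{3/2}$. If moreover the zeros are simple and some H\"{o}lder norm stays bounded, the growth is exponential. Generic smooth data satisfy both conditions on the initial vorticity. The proof shows that the vorticity has a limiting profile around each particle, and that this profile can be analytic only where the initial vorticity is.
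\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The subject of this article is the equation
\begin{equation}\label{main}
  \omega_{t} + u\omega_{x} = u_{x}\omega, \qquad u_{x} = H\omega, \qquad x\in S^{1}=\RR/2\pi\ZZ,
\end{equation}
where $\omega$ and $u$ are real and have mean zero, and the Hilbert transform $H$ acts on Fourier series by
\begin{equation*}
  H\Big(\sum_{k\in\ZZ}\hat{\omega}_{k}e^{ikx}\Big) = -i\sum_{k\in\ZZ}\sgn(k)\,\hat{\omega}_{k}e^{ikx}.
\end{equation*}
De Gregorio~\cite{DG1990} obtained \eqref{main} by restoring the transport term in the Constantin-Lax-Majda model~\cite{CLM1985} of the three-dimensional vorticity equation. It is the case $a=1$ of the family introduced by Okamoto, Sakajo and Wunsch~\cite{OSW2008}. The equation says that the vector field $\omega$ is pushed forward by the flow of $u$, just as the vorticity of an ideal fluid is.

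Much of the work on \eqref{main} concerns singularities. On the real line they form from H\"{o}lder continuous data~\cite{EJ2020} and from smooth data~\cite{CHH2021}. On the circle they form from $C^{\alpha}$ data for every $\alpha<1$~\cite{Che2021a}. Global existence on the circle has been proved for smooth vorticities of one sign (and hence nonzero mean) by Lei, Liu and Ren~\cite{LLR2020}, and for odd data with a sign condition by Chen~\cite{Che2021a} and Hou, Qin and Song~\cite{HQS2026}.

The long-time behavior was investigated by Jia, Stewart and \v{S}ver\'{a}k~\cite{JSS2019}. The functions $A\sin n(x-x_{*})$ are equilibria, and those with $n=1$ are called ground states. On the basis of numerical experiments, they proposed the following picture for generic smooth data, in analogy with inviscid damping.
\begin{enumerate}
  \item[(I)] The solution is global, and converges to a ground state in $H^{s}$ for every $s<3/2$.
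  \item[(II)] The exponent $3/2$ is sharp: the solution does not converge in $H^{3/2}$ or in any stronger norm.
\end{enumerate}
They proved this picture for data that are $C^{2}$-close to a ground state, and found that in that regime the norms of order $s>3/2$ typically grow exponentially. Another approach to the stability of ground states is given in~\cite{LLR2020}. The instability of the equilibria with $n\ge2$ was established by Guo and Jiu~\cite{GJ2025} for $n=2$ and by Pascual-Caballo~\cite{Pas2026} in general. These results all rest on the linearization at an explicit equilibrium. For large data, it is noted in~\cite{JSS2019} that the slopes of $\omega$ at its zeros are conserved, which in general prevents convergence to a ground state in $C^{1}$. This does not force any norm to grow. To our knowledge, neither (II) nor the growth of higher norms was known for generic data of arbitrary size.

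The corresponding question for the two-dimensional Euler equation has a long history; see Koch~\cite{Koc2002}, and Alazard-Said~\cite{AS2026} for generic growth. There one perturbs a given solution and, for genericity, appeals to Baire's theorem. The argument below involves no perturbation, and gives a condition that can be checked on an individual datum.

\textbf{Contributions of the article:}
We prove (II), together with the growth of higher norms, without any smallness, symmetry or sign assumption. Let $\omega_{0}$ be smooth with mean zero, and suppose that it is not real-analytic at some point where it is nonzero. Theorem~\ref{thm:unbounded} states that if the solution is global, then it is unbounded in $H^{s}$ for every $s>3/2$, and it is not precompact in $H^{3/2}$. Suppose in addition that the zeros of $\omega_{0}$ are simple and that the solution stays bounded in $C^{\beta}$ for some $\beta>0$, however small. Theorem~\ref{thm:exponential} then gives $\lambda>0$ such that
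\begin{equation*}
  \norm{\omega(t)}_{H^{s}} \ge c_{s}\,e^{\lambda(s-3/2)t} \qquad \text{for all } t\ge0,\; s>3/2 .
\end{equation*}
If the solution relaxes to a ground state of amplitude $A$, one can take any $\lambda<\abs{A}$. The conditions on $\omega_{0}$ hold on a residual set of smooth functions (Corollary~\ref{cor:generic}). We do not prove (I). In particular the H\"{o}lder bound, which is implied by (I), is a hypothesis of the exponential estimate, though not of Theorem~\ref{thm:unbounded}.

In Section~\ref{sec:lagrangian} we show that the flow eventually compresses every particle carrying nonzero vorticity. The essential input is a pointwise inequality for the Hilbert transform due to Bauer, Kolev and Preston~\cite{BKP2016}.

Section~\ref{sec:profile} contains the main new idea. We show that the vorticity, rescaled around a particle, converges to a profile. We then regard the entire future of a particle as a point in a Banach space. As a function of the particle label, this point solves an ordinary differential equation that is holomorphic on one side of the real solution. Solving it in the imaginary direction shows that an analytic profile can come only from analytic data. The growth theorems are deduced in Section~\ref{sec:growth}.

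In Appendix~\ref{appendix:gclm} we extend Theorem~\ref{thm:unbounded} to the Okamoto-Sakajo-Wunsch equations with $a>1/2$, where the threshold $3/2$ becomes $1/2+1/a$.

\section{Lagrangian background material}
\label{sec:lagrangian}

Functions on $S^{1}$ are identified with periodic functions on $\RR$. We write $\Cz$ for the Fr\'{e}chet space of smooth real functions with mean zero, and $\norm{\omega}_{H^{s}}^{2}=\sum_{k}\abs{k}^{2s}\abs{\hat{\omega}_{k}}^{2}$. For $0<\beta<1$ the H\"{o}lder seminorm on an interval $I$ is denoted by $[\,\cdot\,]_{\beta,I}$, and $I$ is omitted when $I=\RR$. We will use Privalov's inequality $[H\omega]_{\beta}\le C[\omega]_{\beta}$; see~\cite[Chapter 5]{Dur1970}.

Every $\omega_{0}\in\Cz$ gives rise to a unique maximal smooth solution of \eqref{main}, whose mean remains zero~\cite{OSW2008,EKW2012}. We call it \emph{global} if it exists for all $t\ge0$. Since $-\omega(-t,x)$ is again a solution, all our results have counterparts for negative times. The flow $\eta$ is defined by $\eta_{t}=u(t,\eta)$ and $\eta(0,x)=x$, and \eqref{main} is equivalent to
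\begin{equation}\label{pushforward}
  \omega\left(t,\eta(t,x)\right) = \omega_{0}(x)\,\eta_{x}(t,x).
\end{equation}

\subsection{The Ermakov-Pinney equation}

The following identity is the case $p=2$ of the formula for $H(fH\Lambda^{p}f)+f\Lambda^{p}f$, with $\Lambda=H\partial_{x}$, proved in~\cite[Section 3]{BKP2016}.

\begin{theorem}[Bauer-Kolev-Preston]\label{thm:BKP}
  Let $u\colon S^{1}\to\RR$ be smooth, and set $F=-uu_{xx}-H(uHu_{xx})$. Then
  \begin{equation*}
    F(x) = 2\sum_{k=1}^{\infty}(2k-1)\abs{\phi_{k}(x)}^{2}, \qquad \text{where}\quad \phi_{k}(x)=\sum_{j\ge k}\hat{u}_{j}e^{ijx}.
  \end{equation*}
\end{theorem}

\begin{corollary}\label{cor:Fbound}
  If $u_{x}=H\omega$, then at every point
  \begin{equation*}
    F \ge 2\abs{\phi_{1}}^{2} \qquad\text{and}\qquad F \ge b^{2} := \sum_{k=1}^{\infty}\frac{\abs{\hat{\omega}_{k}}^{2}}{k}.
  \end{equation*}
\end{corollary}

\begin{proof}
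  The first bound is the term $k=1$. For the second, we have $\abs{\hat{\omega}_{k}}/k=\abs{\hat{u}_{k}}=\abs{\phi_{k}-\phi_{k+1}}$, so that $b^{2}\le 2\sum_{k}k\big(\abs{\phi_{k}}^{2}+\abs{\phi_{k+1}}^{2}\big)=F$.
\end{proof}

Given a point $x_{0}$ with $\omega_{0}(x_{0})\neq0$, we set
\begin{equation}\label{wdef}
  w(t) = \abs{\omega\left(t,\eta(t,x_{0})\right)} = \abs{\omega_{0}(x_{0})}\,\eta_{x}(t,x_{0}).
\end{equation}
Thus $w$ measures both the vorticity of the particle $x_{0}$ and the length scale around it. The next computation follows~\cite{BKP2016}, where it is carried out for the parameter $a=-1/2$; see also Preston-Washabaugh~\cite{PW2018}. For \eqref{main} the resulting force is repulsive.

\begin{proposition}\label{prop:ermakov}
  Let $q(t)=u_{x}(t,\eta(t,x_{0}))$ and $y=w^{-1/2}$. With $F$ evaluated at $(t,\eta(t,x_{0}))$, we have
  \begin{equation}\label{riccati}
    \dot{w}=qw, \qquad \dot{q}=\tfrac12(q^{2}-w^{2})-F,
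  \end{equation}
  and
  \begin{equation}\label{ermakov}
    \ddot{y}=\tfrac12Fy+\tfrac14y^{-3}.
  \end{equation}
\end{proposition}

\begin{proof}
  The equation for $w$ is \eqref{main} along a trajectory. As $\omega$ has mean zero, $\omega=-Hu_{x}$ and $2H(\omega H\omega)=u_{x}^{2}-\omega^{2}$. Also $H(u\omega_{x})=-H(uHu_{xx})=F+uu_{xx}$. Applying $H$ to \eqref{main} therefore gives
  \begin{equation*}
    u_{tx}+uu_{xx}=\tfrac12(u_{x}^{2}-\omega^{2})-F,
  \end{equation*}
  which is the equation for $q$. Finally $\dot{y}=-\frac12qy$, so $\ddot{y}=(\frac14q^{2}-\frac12\dot{q})y=(\frac14w^{2}+\frac12F)y$.
\end{proof}

\subsection{Compression of the flow}

By \eqref{ermakov} the function $y$ is convex, so a particle that has started to be compressed is never stretched again. A similar monotonicity was used by Elgindi, Murray and Said~\cite{EMS2022} for scale-invariant solutions of the Euler equation.

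\begin{lemma}\label{lem:compression}
  Let $\omega$ be a global solution and $\omega_{0}(x_{0})\ne0$. Then $\dot{y}(t)>0$ for all large $t$, and
  \begin{equation}\label{wbounds}
    \int_{0}^{\infty}w(t)\,dt\le2\pi, \qquad w(t)\le\frac{C}{(1+t)^{2}},
  \end{equation}
  where $C$ depends on the solution and on $x_{0}$.
\end{lemma}

\begin{proof}
  From \eqref{riccati} and $F\ge0$ we get
  \begin{equation*}
    \frac{d}{dt}\arctan\frac{q}{w} = -w\left(\frac12+\frac{F}{q^{2}+w^{2}}\right)\le-\frac{w}{2},
  \end{equation*}
  and the first bound follows. If $\dot{y}\le0$ for all $t$, then $\ddot{y}\ge\frac14y(0)^{-3}$ for all $t$, which is absurd. Hence $\dot{y}$ is positive at some time. By convexity it stays positive, and $y$ grows at least linearly.
\end{proof}

The constant in the first bound of \eqref{wbounds} is the same for all particles. Since the length of the circle is fixed, this prevents the velocity from dying out, and leads to an exponential rate.

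\begin{theorem}\label{thm:rate}
  Let $\omega$ be a global solution. Assume one of the following.
  \begin{enumerate}
    \item All zeros of $\omega_{0}$ are simple, and $\sup_{t\ge0}[\omega(t)]_{\beta}<\infty$ for some $\beta\in(0,1)$.
    \item For some $A\ne0$ we have $\inf_{x_{*}}\norm{\omega(t)-A\sin(\cdot-x_{*})}_{L^{2}}\to0$ as $t\to\infty$.
  \end{enumerate}
  Then there is $\lambda>0$ such that $w(t)\le C(x_{0})e^{-\lambda t}$ whenever $\omega_{0}(x_{0})\neq0$. In the second case this holds for every $\lambda<\abs{A}$.
\end{theorem}

\begin{proof}
  Assume (1). Let $K(t)=\exp\int_{0}^{t}\norm{u_{x}}_{L^{\infty}}dt'$, so that $\eta_{x}(t',x)\le K(t)$ for $t'\le t$. By \eqref{wdef} and \eqref{wbounds},
  \begin{equation*}
    2\pi t=\int_{S^{1}}\int_{0}^{t}\eta_{x}\,dt'\,dx\le\int_{S^{1}}\min\left\{\frac{2\pi}{\abs{\omega_{0}(x)}},\,tK(t)\right\}dx\le C\log\left(2+tK(t)\right),
  \end{equation*}
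  where the last step uses that the zeros are simple. Hence $\int_{0}^{t}\norm{u_{x}}_{L^{\infty}}dt'\ge c_{1}t$ for large $t$, with $c_{1}>0$.

  By Privalov's inequality $u_{x}$ is bounded in $C^{\beta}$, uniformly in time. Comparing $u_{x}$ with its Poisson integral at height $\varepsilon$, we find
  \begin{equation*}
    \norm{u_{x}}_{L^{\infty}}\le C\varepsilon^{\beta}+2\sum_{k\ge1}e^{-\varepsilon k}\abs{\hat{\omega}_{k}}\le C\varepsilon^{\beta}+\frac{b}{\varepsilon}.
  \end{equation*}
  Fix $\varepsilon$ with $C\varepsilon^{\beta}\le c_{1}/2$. Then $\int_{0}^{t}b\ge\frac12\varepsilon c_{1}t$, and so $\int_{0}^{t}b^{2}\ge c_{2}t$ for large $t$.

  The function $p=\dot{y}/y=-q/2$ satisfies $\abs{p}\le M$, with $M$ independent of $x_{0}$. By Lemma~\ref{lem:compression} it is positive for $t\ge t_{0}$, and by \eqref{ermakov} and Corollary~\ref{cor:Fbound} we have $\dot{p}+p^{2}\ge b^{2}/2$. For large $t$ it follows that
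  \begin{equation*}
    M\log\frac{y(t)}{y(t_{0})}\ge\int_{t_{0}}^{t}p^{2}\ge\frac12\int_{t_{0}}^{t}b^{2}-2M\ge\frac{c_{2}}{2}\,t-C(x_{0}),
  \end{equation*}
  which is the claim with $\lambda=c_{2}/M$.

  Now assume (2). Then $\abs{\hat{\omega}_{1}}\to\abs{A}/2$ and $\sum_{k\ge2}\abs{\hat{\omega}_{k}}/k\to0$, so $\abs{\phi_{1}}\to\abs{A}/2$ uniformly in $x$. If $0<\lambda<\abs{A}$, Corollary~\ref{cor:Fbound} and Lemma~\ref{lem:compression} give $\ddot{y}\ge\frac14\lambda^{2}y$ and $\dot{y}>0$ for large $t$. Thus $y\ge ce^{\lambda t/2}$.
\end{proof}

\section{The limiting profile around a particle}
\label{sec:profile}

Throughout this section $\omega$ is a global solution, $\omega_{0}(x_{0})\ne0$, and for some $\beta\in(0,1)$ we assume
\begin{equation}\label{hypothesis}
  \int_{0}^{\infty}w(t)^{\beta}\,m(t)\,dt<\infty, \qquad\text{where}\quad m(t)=[\omega(t)]_{\beta}.
\end{equation}
By Lemma~\ref{lem:compression} this holds, for instance, if $\beta>1/2$ and $m$ is bounded. We study the rescaled vorticity
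\begin{equation}\label{rescaled}
  \Omega_{t}(\zeta)=\frac{1}{w(t)}\,\omega\big(t,\eta(t,x_{0})+w(t)\zeta\big).
\end{equation}
As $-\omega(t,-x)$ is also a solution, we may assume in the proofs that $\omega_{0}(x_{0})>0$.

\subsection{The holomorphic extension}

The function
\begin{equation*}
  f(z)=2\sum_{k\ge1}\hat{\omega}_{k}e^{ikz}
\end{equation*}
is holomorphic in the upper half-plane and smooth up to the real line, where it equals $\omega+iu_{x}$. We will repeatedly use the elementary Hardy-Littlewood estimate: if a holomorphic function on a vertical half-strip has derivative bounded by $B(\im z)^{\beta-1}$, then its $\beta$-H\"{o}lder seminorm on the closed half-strip is at most $CB$. (To join $z$ to $z'$, go up by $\abs{z-z'}$, across, and down.)

\begin{lemma}\label{lem:schauder}
  Let $x\in\RR$ and $r>0$, and set $B=[\omega_{x}]_{\beta,[x-r,x+r]}+m/r$. Then for all $\tau>0$,
  \begin{equation*}
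    \abs{f'(x+i\tau)}\le CBr^{\beta}, \qquad \abs{f''(x+i\tau)}\le CB\tau^{\beta-1},
  \end{equation*}
  where $C$ depends only on $\beta$.
\end{lemma}

\begin{proof}
  Let $P$ be the first-order Taylor polynomial of $\omega$ at $x$, and let $z=x+i\tau$. By Cauchy's formula,
  \begin{equation*}
    f'(z)=\frac{1}{\pi i}\int_{\RR}\frac{\omega(x')-\omega(x)}{(x'-z)^{2}}\,dx', \qquad
    f''(z)=\frac{2}{\pi i}\int_{\RR}\frac{\omega(x')-P(x')}{(x'-z)^{3}}\,dx'.
  \end{equation*}
  By the mean value theorem $\abs{\omega_{x}}\le mr^{\beta-1}$ somewhere in $[x,x+r]$, and hence $\abs{\omega_{x}(x)}\le Br^{\beta}$. Treating the cases $\abs{x'-x}\le r$ and $\abs{x'-x}>r$ separately, we obtain
  \begin{equation*}
    \abs{\omega(x')-P(x')}\le2B\abs{x'-x}^{1+\beta}\qquad\text{for all }x'\in\RR.
  \end{equation*}
  This gives the bound on $f''$. The formula for $f'$ gives $\abs{f'(z)}\le Cm\tau^{\beta-1}$, which suffices if $\tau\ge r$. For $\tau<r$, integrate the bound on $f''$ from $x+ir$ to $z$.
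\end{proof}

\subsection{Convergence of the rescaled vorticity}

It is convenient to label particles by the flow of the vector field $\omega_{0}$. Define $\gamma$ by $\gamma'(\sigma)=\omega_{0}(\gamma(\sigma))$ and $\gamma(0)=x_{0}$, and set $X(t,\sigma)=\eta(t,\gamma(\sigma))$. Then \eqref{pushforward} becomes $X_{\sigma}=\omega(t,X)$. We introduce
\begin{equation*}
  \xi=\frac{X(t,\sigma)-X(t,0)}{w(t)}, \qquad v=\frac{X_{\sigma}}{w(t)}, \qquad G=\omega_{x}(t,X), \qquad \varphi_{t}(\zeta)=f'\big(t,X(t,0)+w(t)\zeta\big).
\end{equation*}
These satisfy
\begin{equation}\label{spaceequations}
  \xi_{\sigma}=v, \qquad v_{\sigma}=Gv, \qquad \xi(t,0)=0, \qquad v(t,0)=1.
\end{equation}
Differentiating \eqref{main} in $x$ gives $G_{t}=wv\,u_{xx}(t,X)$. Since $f'=\omega_{x}+iu_{xx}$ on the real line, this can be written as
\begin{equation}\label{timeequation}
  G_{t}=iwv\big(G-\varphi_{t}(\xi)\big).
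\end{equation}
All the nonlocality of the problem is now contained in $\varphi_{t}$, which is holomorphic in the upper half-plane.

\begin{proposition}\label{prop:estimates}
  Assume \eqref{hypothesis}. There are $\delta\in(0,1]$ and a function $\mu(t)\ge0$ with $\int_{0}^{\infty}w\mu\,dt<\infty$ such that the following hold.
  \begin{enumerate}
    \item We have $\frac12\le v(t,\sigma)\le2$ for $\abs{\sigma}\le\delta$ and $t\ge0$.
    \item The functions $G(t,\cdot)$ are bounded in $C^{\beta}([-\delta/2,\delta/2])$, and converge there to a limit $G_{\infty}$ as $t\to\infty$.
    \item If $\abs{\re\zeta}\le\delta/4$ and $\im\zeta>0$, then $\abs{\varphi_{t}(\zeta)}\le C\mu(t)$ and $\abs{\varphi_{t}'(\zeta)}\le C\mu(t)(\im\zeta)^{\beta-1}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We first bound the distortion. Suppose that $v\le2$ on $[0,t]\times[-\delta,\delta]$. Since $\partial_{t}\log X_{\sigma}=u_{x}(t,X)$, Privalov's inequality and \eqref{hypothesis} give, for $\sigma,\sigma'\in[-\delta,\delta]$,
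  \begin{equation}\label{distortion}
    \abs{\log\frac{v(t,\sigma)}{v(t,\sigma')}}\le\norm{\omega_{0}'}_{L^{\infty}}\abs{\sigma-\sigma'}+C\int_{0}^{t}m\,\big(2w\abs{\sigma-\sigma'}\big)^{\beta}dt'\le C_{0}\abs{\sigma-\sigma'}^{\beta}.
  \end{equation}
  Here $C_{0}$ is independent of $t$ and of $\delta\le1$. Choose $\delta$ with $C_{0}\delta^{\beta}<\log2$, so that in particular $v(0,\cdot)<2$ on $[-\delta,\delta]$. Taking $\sigma'=0$, a continuity argument in $t$ proves (1). Consequently \eqref{distortion} holds for all $t$, and $v(t,\cdot)$ is bounded in $C^{\beta}([-\delta,\delta])$.

  Next we estimate $G$ in a weighted interior norm. Set
  \begin{equation*}
    N(t)=\sup_{0<\rho<\delta}(\delta-\rho)\,[G(t,\cdot)]_{\beta,[-\rho,\rho]}, \qquad \mu=N+mw^{\beta-1}.
  \end{equation*}
  The function $N$ is locally bounded, because the solution is smooth. Fix $\rho$, and let $d=\delta-\rho$ and $r=wd/4$. If $x\in X(t,[-\rho,\rho])$, then by (1) the interval $[x-r,x+r]$ lies in the image of $[-\rho-d/2,\rho+d/2]$, on which $[G]_{\beta}\le2N/d$. So the constant in Lemma~\ref{lem:schauder} satisfies
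  \begin{equation*}
    B\le\Big(\frac{2}{w}\Big)^{\beta}\frac{2N}{d}+\frac{4m}{wd}\le\frac{C\mu}{d\,w^{\beta}}.
  \end{equation*}
  For these $x$ and all $\tau>0$ we obtain
  \begin{equation}\label{fbounds}
    \abs{f'(t,x+i\tau)}\le\frac{C\mu}{d}, \qquad \abs{f''(t,x+i\tau)}\le\frac{C\mu}{d\,w^{\beta}}\,\tau^{\beta-1}.
  \end{equation}
  By the Hardy-Littlewood estimate and $X_{\sigma}\le2w$, the function $u_{xx}(t,X)=\im f'(t,X)$ has norm at most $C\mu/d$ in $C^{\beta}([-\rho,\rho])$. Since $G_{t}=wv\,u_{xx}(t,X)$, we conclude that
  \begin{equation}\label{Gtbound}
    d\,\norm{G_{t}}_{C^{\beta}([-\rho,\rho])}\le Cw\mu=C\big(wN+mw^{\beta}\big).
  \end{equation}
  Integrating in time and taking the supremum over $\rho$ gives
  \begin{equation*}
    N(t)\le N(0)+C\int_{0}^{t}\big(wN+mw^{\beta}\big)\,dt'.
  \end{equation*}
  By \eqref{wbounds}, \eqref{hypothesis} and Gronwall's inequality, $N$ is bounded. Hence $w\mu$ is integrable.

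  Finally take $\rho=\delta/2$. Then (2) follows from \eqref{Gtbound}. The interval $\xi(t,[-\rho,\rho])$ contains $[-\delta/4,\delta/4]$, so (3) follows from \eqref{fbounds}.
\end{proof}

\begin{corollary}\label{cor:profile}
  Assume \eqref{hypothesis}. As $t\to\infty$, the functions $\Omega_{t}$ converge in $C^{1}([-\delta/4,\delta/4])$ to a profile $\Omega$. If $\Omega$ is real-analytic near $0$, then so is $G_{\infty}$.
\end{corollary}

\begin{proof}
  By \eqref{spaceequations} and Proposition~\ref{prop:estimates}, the functions $\xi(t,\cdot)$ converge in $C^{2}([-\delta/2,\delta/2])$ to a function $\xi_{\infty}$ with $\xi_{\infty}'\ge\frac12$. Since $\Omega_{t}(\xi)=v$ and $\Omega_{t}'(\xi)=G$, the convergence of $\Omega_{t}$ follows. In the limit $\xi_{\infty}'=\Omega(\xi_{\infty})$. If $\Omega$ is analytic near $0$, then so is the solution $\xi_{\infty}$ of this differential equation, and so is $G_{\infty}=\xi_{\infty}''/\xi_{\infty}'$.
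\end{proof}

\subsection{Analytic profiles come from analytic data}

We now treat \eqref{spaceequations} as an evolution in $\sigma$, in which $G$ is determined by \eqref{timeequation} and by its value at $t=\infty$. The functions $w$ and $\varphi_{t}$ are regarded as given coefficients. Proving analyticity by continuation into a complex domain is a classical method for local first-order equations; see for instance Hanges-Treves~\cite{HT1992}. Here the coefficients are holomorphic on one side only, and the real solution runs along the boundary of their domain, where we control only a H\"{o}lder norm.

\begin{theorem}\label{thm:analytic}
  Assume \eqref{hypothesis}. If the profile $\Omega$ is real-analytic near $0$, then $\omega_{0}$ is real-analytic near $x_{0}$.
\end{theorem}

\begin{proof}
  By Corollary~\ref{cor:profile} there is $R\in(0,\delta/16]$ such that $G_{\infty}$ extends to a bounded holomorphic function on the disc $\abs{\sigma}<2R$.

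  \emph{Step 1: the differential equation.}
  Let $C_{b}$ be the space of bounded continuous complex functions of $t\in[0,\infty)$, and give $\mathcal{B}=\CC\times C_{b}\times C_{b}$ the maximum norm. For real $\sigma$ near $0$ set
  \begin{equation*}
    Y(\sigma)=\big(\sigma,\,\xi(\cdot,\sigma),\,v(\cdot,\sigma)\big).
  \end{equation*}
  By \eqref{spaceequations} and Proposition~\ref{prop:estimates}, this is a $C^{1}$ curve in $\mathcal{B}$ with $Y(0)=(0,0,1)$. For $\tau\ge0$ consider the closed convex set
  \begin{equation*}
    \cD_{\tau}=\big\{Z=(\sigma,\xi,v)\in\mathcal{B}\;:\;\norm{Z-Y(0)}\le R,\quad \im\xi(t)\ge\tau\ \text{for all } t\big\}.
  \end{equation*}
  On $\cD_{0}$ define $\cV(Z)=(1,v,v\Gamma)$, where
  \begin{equation}\label{Gammadef}
    \Gamma(t)=E(t,\infty)\,G_{\infty}(\sigma)+i\int_{t}^{\infty}E(t,t')\,w(t')v(t')\,\varphi_{t'}(\xi(t'))\,dt', \qquad E(t,t')=e^{-i\int_{t}^{t'}wv}.
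  \end{equation}
  The integrals converge because $w$ and $w\mu$ are integrable. The function $\Gamma$ is the unique solution of $\dot{\Gamma}=iwv(\Gamma-\varphi_{t}(\xi))$ with $\Gamma(\infty)=G_{\infty}(\sigma)$. So by \eqref{spaceequations} and \eqref{timeequation},
  \begin{equation}\label{realODE}
    Y'(\sigma)=\cV(Y(\sigma)).
  \end{equation}

  On the half-disc $\abs{\zeta}\le2R$, $\im\zeta>0$, Proposition~\ref{prop:estimates} and the Hardy-Littlewood and Cauchy estimates give
  \begin{equation*}
    \norm{\varphi_{t}}_{C^{\beta}}\le C\mu(t), \qquad \abs{\varphi_{t}^{(j)}(\zeta)}\le C\mu(t)(\im\zeta)^{\beta-j}\quad(j\ge1),
  \end{equation*}
  with constants depending on $j$. The map $\cV$ is obtained by composing the substitution operator $\xi\mapsto w\,\varphi(\xi)\in L^{1}(0,\infty)$ with maps that are holomorphic and have bounded derivatives on the sets in question. Therefore $\cV$ is bounded and $\beta$-H\"{o}lder continuous on $\cD_{0}$. For $0<\tau\le R$ it is holomorphic in a neighborhood of $\cD_{\tau}$, and
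  \begin{equation}\label{Vbounds}
    \norm{D\cV}\le C\tau^{\beta-1}, \qquad \norm{D^{2}\cV}\le C\tau^{\beta-2}\qquad\text{on }\cD_{\tau}.
  \end{equation}

  \emph{Step 2: solving in the imaginary direction.}
  Choose $\sigma_{0}>0$ with $\norm{Y(\sigma)-Y(0)}\le R/2$ for $\abs{\sigma}\le\sigma_{0}$. For such $\sigma$ we solve
  \begin{equation}\label{imaginaryODE}
    Z(\sigma,\tau)=Y(\sigma)+i\int_{0}^{\tau}\cV\big(Z(\sigma,\tau')\big)\,d\tau', \qquad 0\le\tau\le\tau_{0},
  \end{equation}
  in the complete metric space of continuous curves with $Z(\sigma,\tau)\in\cD_{\tau/2}$ for every $\tau$. If $\tau_{0}$ is small, the right side of \eqref{imaginaryODE} preserves this space. Indeed $\cV$ is bounded, and the imaginary part of the second component is $\int_{0}^{\tau}\re v\,d\tau'\ge\tau/2$, because $Y(\sigma)$ is real and $\norm{v-1}\le R\le\frac12$. By \eqref{Vbounds} and convexity, the right side has Lipschitz constant at most $C\int_{0}^{\tau_{0}}\tau^{\beta-1}d\tau$, which is less than $\frac12$ for small $\tau_{0}$. We obtain a unique solution, and it satisfies
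  \begin{equation}\label{ZLipschitz}
    \norm{Z(\sigma,\tau)-Z(\sigma',\tau)}\le2\norm{Y(\sigma)-Y(\sigma')}\le C\abs{\sigma-\sigma'}.
  \end{equation}

  \emph{Step 3: the Cauchy-Riemann equations.}
  Fix $\abs{\sigma}<\sigma_{0}$ and a small real $\varepsilon\ne0$. Write $Z=Z(\sigma,\tau)$ and $Z_{\varepsilon}=Z(\sigma+\varepsilon,\tau)$, and set
  \begin{equation*}
    W(\tau)=Z_{\varepsilon}-Z-\varepsilon\cV(Z).
  \end{equation*}
  By \eqref{realODE} and \eqref{imaginaryODE},
  \begin{equation*}
    W(\abs{\varepsilon})=\int_{\sigma}^{\sigma+\varepsilon}\big[\cV(Y(\sigma'))-\cV(Z(\sigma,\abs{\varepsilon}))\big]\,d\sigma'+i\int_{0}^{\abs{\varepsilon}}\big[\cV(Z_{\varepsilon})-\cV(Z)\big]\,d\tau .
  \end{equation*}
  All the arguments of $\cV$ in this formula lie within $C\abs{\varepsilon}$ of $Y(\sigma)$, so $\norm{W(\abs{\varepsilon})}\le C\abs{\varepsilon}^{1+\beta}$. For $\tau>0$ the derivative $D\cV(Z)$ is complex linear, and thus
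  \begin{equation*}
    \partial_{\tau}W=i\big[\cV(Z_{\varepsilon})-\cV(Z)-D\cV(Z)(Z_{\varepsilon}-Z)\big]+iD\cV(Z)W.
  \end{equation*}
  By \eqref{Vbounds} and \eqref{ZLipschitz} we get
  \begin{equation*}
    \norm{\partial_{\tau}W}\le C\varepsilon^{2}\tau^{\beta-2}+C\tau^{\beta-1}\norm{W}.
  \end{equation*}
  Gronwall's inequality, started at $\tau=\abs{\varepsilon}$, now yields $\norm{W(\tau)}\le C\abs{\varepsilon}^{1+\beta}$ for $\abs{\varepsilon}\le\tau\le\tau_{0}$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we find $\partial_{\sigma}Z=\cV(Z)$ for $\tau>0$. Since also $\partial_{\tau}Z=i\cV(Z)$, the map $Z$ is a holomorphic function of $\sigma+i\tau$ on the open rectangle, and it is continuous up to $\tau=0$.

  Evaluate the second component of $Z$ at $t=0$. This is a scalar holomorphic function, with the real boundary values $(\gamma(\sigma)-x_{0})/\omega_{0}(x_{0})$. By Schwarz reflection $\gamma$ is real-analytic near $0$. As $\gamma'(0)\neq0$, the function $\omega_{0}=\gamma'\circ\gamma^{-1}$ is real-analytic near $x_{0}$.
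\end{proof}

\section{Growth of Sobolev norms}
\label{sec:growth}

By Theorem~\ref{thm:analytic}, non-analytic data produce a profile that is not a polynomial. The solution then has structure at the scale $w(t)$ for all large times, and every Sobolev norm of order at least $3/2$ detects it.

\subsection{A lower bound along one trajectory}

\begin{proposition}\label{prop:lower}
  Let $\omega$ be a global solution. Suppose that $\omega_{0}(x_{0})\ne0$, that $\omega_{0}$ is not real-analytic in any neighborhood of $x_{0}$, and that \eqref{hypothesis} holds. Then for every $s\ge3/2$ there is $c_{s}>0$ such that
  \begin{equation}\label{lowerbound}
    \norm{\omega(t)}_{H^{s}}\ge c_{s}\,w(t)^{3/2-s}\qquad\text{for all }t\ge0.
  \end{equation}
  Moreover there is no sequence $t_{j}\to\infty$ along which $\omega(t_{j})$ converges in $H^{3/2}$ or in $C^{1}$.
\end{proposition}

\begin{proof}
  Fix an integer $n\ge s$. By Theorem~\ref{thm:analytic} the profile $\Omega$ is not a polynomial, so there is $\psi\in C_{c}^{\infty}(-\delta/4,\delta/4)$ with $\kappa=\int\Omega\,\psi^{(n)}d\zeta\ne0$. For a periodic function $h$ define
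  \begin{equation*}
    \cL_{t}(h)=\frac{1}{w(t)}\int_{\RR}h\big(\eta(t,x_{0})+w(t)\zeta\big)\,\psi^{(n)}(\zeta)\,d\zeta .
  \end{equation*}
  By Corollary~\ref{cor:profile} we have $\cL_{t}(\omega(t))\to\kappa$. Let $\hat{\psi}$ be the Fourier transform of $\psi$ on $\RR$. Expanding $h$ in a Fourier series and using the Cauchy-Schwarz inequality, we get
  \begin{equation}\label{functionalbound}
    \abs{\cL_{t}(h)}\le\frac{1}{w}\norm{h}_{H^{s}}\Big(w^{2s}\sum_{k\ne0}\abs{wk}^{2n-2s}\big|\hat{\psi}(wk)\big|^{2}\Big)^{1/2}\le Cw^{s-3/2}\norm{h}_{H^{s}},
  \end{equation}
  because $\hat{\psi}$ decays rapidly and $w$ is bounded. This proves \eqref{lowerbound} for large $t$. On bounded time intervals it holds by continuity, since $\omega(t)\neq0$.

  For the last statement take $n=2$. The functionals $\cL_{t}$ are uniformly bounded on $H^{3/2}$ by \eqref{functionalbound}, and on $C^{1}$ by an integration by parts. Two integrations by parts give $\abs{\cL_{t}(h)}\le Cw\norm{h''}_{L^{\infty}}$, which tends to zero for smooth $h$. By density $\cL_{t}(h)\to0$ for every $h$ in either space. If $\omega(t_{j})$ converged in one of them, we would get $\cL_{t_{j}}(\omega(t_{j}))\to0$, contradicting $\kappa\neq0$.
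\end{proof}

\subsection{The growth theorems}

Our first result assumes nothing about the solution except that it exists.

\begin{theorem}\label{thm:unbounded}
  Let $\omega_{0}\in\Cz$, and suppose that $\omega_{0}$ is not real-analytic on the open set $\{\omega_{0}\ne0\}$. If the solution of \eqref{main} is global, then
  \begin{equation*}
    \sup_{t\ge0}\norm{\omega(t)}_{H^{s}}=\infty\qquad\text{for every }s>3/2,
  \end{equation*}
  and the orbit $\{\omega(t):t\ge0\}$ is precompact neither in $H^{3/2}$ nor in $C^{1}$. More precisely, for $3/2<s<2$ we have
  \begin{equation}\label{polynomialrate}
    \limsup_{t\to\infty}\,t^{3-2s}\norm{\omega(t)}_{H^{s}}>0 .
  \end{equation}
\end{theorem}

\begin{proof}
  Choose $x_{0}$ with $\omega_{0}(x_{0})\ne0$ such that $\omega_{0}$ is not analytic in any neighborhood of $x_{0}$. If the orbit were precompact in $H^{3/2}$ or in $C^{1}$, it would be bounded in $C^{3/4}$. By \eqref{wbounds}, condition \eqref{hypothesis} would then hold with $\beta=3/4$, contradicting Proposition~\ref{prop:lower}. Bounded subsets of $H^{s}$ are precompact in $H^{3/2}$ when $s>3/2$, so the orbit is unbounded in $H^{s}$.

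  Suppose that \eqref{polynomialrate} fails for some $s\in(3/2,2)$, and choose $\beta\in(s-1,1)$. By Sobolev embedding $m(t)\le C(1+t)^{2s-3}$. Hence $w^{\beta}m\le C(1+t)^{2s-3-2\beta}$, which is integrable. Now \eqref{lowerbound} and \eqref{wbounds} give $\norm{\omega(t)}_{H^{s}}\ge c\,t^{2s-3}$, a contradiction.
\end{proof}

If a low norm of the solution stays bounded, the growth is exponential and takes place at all times.

\begin{theorem}\label{thm:exponential}
  Let $\omega_{0}\in\Cz$, and suppose that $\omega_{0}$ is not real-analytic on $\{\omega_{0}\ne0\}$. Suppose that the solution of \eqref{main} is global and bounded in $C^{\beta}$ for some $\beta\in(0,1)$.
  \begin{enumerate}
    \item If all zeros of $\omega_{0}$ are simple, there is $\lambda>0$ such that for every $s>3/2$,
          \begin{equation}\label{exponentialgrowth}
            \norm{\omega(t)}_{H^{s}}\ge c_{s}\,e^{\lambda(s-3/2)t}\qquad\text{for all }t\ge0,
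          \end{equation}
          with $c_{s}>0$.
    \item If $\omega(t)$ converges in $L^{2}$, up to translations, to $A\sin x$ with $A\ne0$, then \eqref{exponentialgrowth} holds for every $\lambda<\abs{A}$.
  \end{enumerate}
  In both cases there is no sequence $t_{j}\to\infty$ along which $\omega(t_{j})$ converges in $H^{3/2}$.
\end{theorem}

\begin{proof}
  Choose $x_{0}$ as in the previous proof. By Theorem~\ref{thm:rate} we have $w(t)\le Ce^{-\lambda t}$ with $\lambda>0$. Thus \eqref{hypothesis} holds, and Proposition~\ref{prop:lower} applies.
\end{proof}

\begin{remark}
  Some assumption on $\omega_{0}$ is necessary, as the equilibria $A\sin n(x-x_{*})$ show. The rate $\abs{A}(s-3/2)$ is the one at which the flow of the ground state $A\sin x$ amplifies, in $H^{s}$, a passive vector field supported near its attracting fixed point.
\end{remark}

It remains to check that the conditions on $\omega_{0}$ are generic. That nowhere analytic functions are generic is a classical fact due to Morgenstern~\cite{Mor1954}.

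\begin{corollary}\label{cor:generic}
  There is a residual set $\mathcal{G}\subset\Cz$ such that, for every $\omega_{0}\in\mathcal{G}$, exactly one of the following holds.
  \begin{enumerate}
    \item The solution blows up in finite time.
    \item The solution is global and unbounded in $C^{\beta}$ for every $\beta>0$.
    \item The solution is global and bounded in some $C^{\beta}$, it satisfies \eqref{exponentialgrowth} for some $\lambda>0$ and all $s>3/2$, and it has no limit point in $H^{3/2}$ as $t\to\infty$.
  \end{enumerate}
  In particular statement \emph{(II)} of the Introduction holds on $\mathcal{G}$, and every solution issued from $\mathcal{G}$ that satisfies \emph{(I)} grows exponentially in $H^{s}$ for all $s>3/2$.
\end{corollary}

\begin{proof}
  Let $\mathcal{G}$ consist of the nowhere analytic functions with only simple zeros. Having only simple zeros is an open condition. It is dense, because by the transversality theorem it holds for $\omega_{0}+\varepsilon_{1}\cos x+\varepsilon_{2}\sin x$ for almost every $(\varepsilon_{1},\varepsilon_{2})$.

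  For an open interval $I$ with rational endpoints and an integer $n\ge1$, let $\mathcal{A}_{I,n}$ be the set of $h\in\Cz$ with $\abs{h^{(k)}}\le n^{k+1}k!$ on $I$ for all $k$. This set is closed. It has empty interior, since one leaves it by adding any nonzero multiple of a function that is not analytic on $I$. Every function that is analytic somewhere lies in one of these countably many sets, so $\mathcal{G}$ is residual.

  The trichotomy follows from Theorem~\ref{thm:exponential}. A solution that converges in $H^{s}$ for some $s>1/2$ is bounded in a H\"{o}lder space, and so falls under (3).
\end{proof}

Our results leave the following questions open.
\begin{itemize}
  \item Statement (I) would exclude the first two cases of Corollary~\ref{cor:generic}. A uniform H\"{o}lder bound of any positive order would already be enough for this.
  \item By Theorem~\ref{thm:unbounded}, a smooth solution that is precompact in $H^{3/2}$, for example a time-periodic one, is real-analytic away from its zeros. Must it be an equilibrium?
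  \item Is the rate in Theorem~\ref{thm:exponential}(2) also an upper bound for large data?
\end{itemize}

\appendix

\section{The generalized Constantin-Lax-Majda equation}
\label{appendix:gclm}

The same method applies to the family
\begin{equation}\label{gclm}
  \omega_{t}+au\omega_{x}=u_{x}\omega, \qquad u_{x}=H\omega, \qquad x\in S^{1},
\end{equation}
of~\cite{OSW2008}. Unbounded growth of $\norm{\omega_{x}}_{L^{\infty}}$ was observed numerically there for $a$ slightly larger than $1$, and Chen~\cite{Che2021b} confirmed this for a class of data with $a$ close to $1$.

\begin{theorem}\label{thm:gclm}
  Let $a>1/2$, and let $\omega_{0}\in\Cz$ fail to be real-analytic on $\{\omega_{0}\ne0\}$. If the solution of \eqref{gclm} is global, then it is unbounded in $H^{s}$ for every $s>\frac12+\frac1a$. If $a>1$, then $\norm{\omega_{x}(t)}_{L^{\infty}}$ is unbounded as well.
\end{theorem}

\begin{proof}
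  Suppose that one of these norms is bounded. Then $m(t)=[\omega(t)]_{\beta}$ is bounded for some $\beta\in(\frac{1}{2a},1)$. Choose $x_{0}$ as before, with $\omega_{0}(x_{0})>0$ without loss of generality. Let $\eta$ be the flow of $au$, and let $w(t)=\omega(t,\eta(t,x_{0}))$. Proposition~\ref{prop:ermakov} holds with $aF$ in place of $F$, so \eqref{wbounds} is unchanged. The length scale is now $\ell=w^{a}$, and $\int_{0}^{\infty}\ell^{\beta}m\,dt<\infty$ replaces \eqref{hypothesis}.

  Define $\gamma$ near $0$ by $\gamma'=\omega_{0}(\gamma)^{a}$ and $\gamma(0)=x_{0}$, and let $X=\eta(t,\gamma)$, so that $X_{\sigma}=\omega(t,X)^{a}$. Define $\xi$, $v$ and $\varphi_{t}$ as in Section~\ref{sec:profile} with $\ell$ in place of $w$, and set $G=v_{\sigma}/v$. Then \eqref{spaceequations} holds, and
  \begin{equation*}
    \omega_{x}(t,X)=\tfrac1a\,w^{1-a}v^{1/a-1}G, \qquad G_{t}=a\ell v\,u_{xx}(t,X)=iwv^{1/a}G-ia\ell v\,\varphi_{t}(\xi).
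  \end{equation*}

  The distortion bound \eqref{distortion} holds with $\ell$ in place of $w$. In the estimate of $N$, consider the interval $[-\rho-d/2,\rho+d/2]$. There $G=\partial_{\sigma}\log v$ has mean $O(1/d)$ and H\"{o}lder seminorm at most $2N/d$, so $\abs{G}\le C(N+1)/d$. Hence $\omega_{x}(t,X)$ has seminorm at most $Cw^{1-a}(N+1)/d$ on this interval. Lemma~\ref{lem:schauder} with $r=\ell d/4$ gives \eqref{fbounds}, with $\ell$ in place of $w$ and
  \begin{equation*}
    \mu=w^{1-a}(N+1)+m\ell^{\beta-1}.
  \end{equation*}
  The right side of \eqref{Gtbound} becomes $C\ell\mu=C(w(N+1)+m\ell^{\beta})$. Gronwall's inequality then gives the conclusions of Proposition~\ref{prop:estimates}, with $\ell\mu$ integrable. As in Corollary~\ref{cor:profile}, the functions $w^{-1}\omega(t,X(t,0)+\ell\zeta)$ converge in $C^{1}$ near $0$ to a profile $\Omega$, and $\xi_{\infty}'=\Omega(\xi_{\infty})^{a}$.

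  In \eqref{Gammadef}, replace $wv$ by $wv^{1/a}$ in $E$, and by $a\ell v$ in the integrand. Since $v\mapsto v^{1/a}$ is holomorphic for $\norm{v-1}<1$, the map $\cV$ has the same properties as before. The proof of Theorem~\ref{thm:analytic} shows that if $\Omega$ were analytic near $0$, then $\gamma$ would be analytic near $0$, and $\omega_{0}=(\gamma'\circ\gamma^{-1})^{1/a}$ near $x_{0}$. So $\Omega$ is not a polynomial. Testing against $\psi^{(n)}$ at the scale $\ell$, as in \eqref{functionalbound}, and using that $\Omega$ is not constant, we obtain for large $t$
  \begin{equation*}
    \norm{\omega(t)}_{H^{s}}\ge c\,w\,\ell^{1/2-s}=c\,w^{-a(s-1/2-1/a)}, \qquad \norm{\omega_{x}(t)}_{L^{\infty}}\ge c\,w^{1-a}.
  \end{equation*}
  As $w\to0$, this contradicts the assumed bound.
\end{proof}

\begin{thebibliography}{10}

  \bibitem{AS2026}
  T.~Alazard and A.~R. Said.
  \newblock Generic small-scale creation in the two-dimensional {E}uler equation.
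  \newblock {\em arXiv:2603.13079}, 2026.

  \bibitem{BKP2016}
  M.~Bauer, B.~Kolev, and S.~C. Preston.
  \newblock Geometric investigations of a vorticity model equation.
  \newblock {\em J. Differential Equations}, 260(1):478--516, 2016.

  \bibitem{Che2021a}
  J.~Chen.
  \newblock On the regularity of the {D}e {G}regorio model for the 3{D} {E}uler equations.
  \newblock {\em arXiv:2107.04777}, 2021.

  \bibitem{Che2021b}
  J.~Chen.
  \newblock On the slightly perturbed {D}e {G}regorio model on $S^{1}$.
  \newblock {\em Arch. Ration. Mech. Anal.}, 241(3):1843--1869, 2021.

  \bibitem{CHH2021}
  J.~Chen, T.~Y. Hou, and D.~Huang.
  \newblock On the finite time blowup of the {D}e {G}regorio model for the 3{D} {E}uler equations.
  \newblock {\em Comm. Pure Appl. Math.}, 74(6):1282--1350, 2021.

  \bibitem{CLM1985}
  P.~Constantin, P.~D. Lax, and A.~Majda.
  \newblock A simple one-dimensional model for the three-dimensional vorticity equation.
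  \newblock {\em Comm. Pure Appl. Math.}, 38(6):715--724, 1985.

  \bibitem{DG1990}
  S.~De~Gregorio.
  \newblock On a one-dimensional model for the three-dimensional vorticity equation.
  \newblock {\em J. Statist. Phys.}, 59(5-6):1251--1263, 1990.

  \bibitem{Dur1970}
  P.~L. Duren.
  \newblock {\em Theory of $H^{p}$ Spaces}.
  \newblock Academic Press, New York, 1970.

  \bibitem{EJ2020}
  T.~M. Elgindi and I.-J. Jeong.
  \newblock On the effects of advection and vortex stretching.
  \newblock {\em Arch. Ration. Mech. Anal.}, 235(3):1763--1817, 2020.

  \bibitem{EMS2022}
  T.~M. Elgindi, R.~W. Murray, and A.~R. Said.
  \newblock On the long-time behavior of scale-invariant solutions of the 2d {E}uler equations.
  \newblock Preprint, 2022.

  \bibitem{EKW2012}
  J.~Escher, B.~Kolev, and M.~Wunsch.
  \newblock The geometry of a vorticity model equation.
  \newblock {\em Commun. Pure Appl. Anal.}, 11(4):1407--1419, 2012.

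  \bibitem{GJ2025}
  J.~Guo and Q.~Jiu.
  \newblock Stability and instability on the {D}e {G}regorio modification of the {C}onstantin-{L}ax-{M}ajda model.
  \newblock Preprint, 2025.

  \bibitem{HT1992}
  N.~Hanges and F.~Treves.
  \newblock On the analyticity of solutions of first-order nonlinear {PDE}.
  \newblock {\em Trans. Amer. Math. Soc.}, 331(2):627--638, 1992.

  \bibitem{HQS2026}
  T.~Y. Hou, X.~Qin, and P.~Song.
  \newblock The periodic generalized {C}onstantin-{L}ax-{M}ajda equation {II}: global regularity and singularity formation.
  \newblock {\em arXiv:2611.36523}, 2026.

  \bibitem{JSS2019}
  H.~Jia, S.~Stewart, and V.~\v{S}ver\'{a}k.
  \newblock On the {D}e {G}regorio modification of the {C}onstantin-{L}ax-{M}ajda model.
  \newblock {\em Arch. Ration. Mech. Anal.}, 231(2):1269--1304, 2019.

  \bibitem{Koc2002}
  H.~Koch.
  \newblock Transport and instability for perfect fluids.
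  \newblock {\em Math. Ann.}, 323(3):491--523, 2002.

  \bibitem{LLR2020}
  Z.~Lei, J.~Liu, and X.~Ren.
  \newblock On the {C}onstantin-{L}ax-{M}ajda model with convection.
  \newblock {\em Comm. Math. Phys.}, 375(1):765--783, 2020.

  \bibitem{Mor1954}
  D.~Morgenstern.
  \newblock Unendlich oft differenzierbare nicht-analytische {F}unktionen.
  \newblock {\em Math. Nachr.}, 12:74, 1954.

  \bibitem{OSW2008}
  H.~Okamoto, T.~Sakajo, and M.~Wunsch.
  \newblock On a generalization of the {C}onstantin-{L}ax-{M}ajda equation.
  \newblock {\em Nonlinearity}, 21(10):2447--2461, 2008.

  \bibitem{Pas2026}
  M.~M.~G. Pascual-Caballo.
  \newblock On the instability of {D}e {G}regorio excited states.
  \newblock {\em arXiv:2610.03287}, 2026.

  \bibitem{PW2018}
  S.~C. Preston and P.~Washabaugh.
  \newblock Euler-{A}rnold equations and {T}eichm\"{u}ller theory.
  \newblock {\em Differential Geom. Appl.}, 59:1--11, 2018.

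\end{thebibliography}
\end{document}
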